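\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym,fullpage}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A note on the Mertens conjecture over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_K(x)$ be the Mertens function of a number field $K$ of absolute discriminant $D_K$. We show that the logarithmic mean of $|M_K(x)|/\sqrt{x}$ is at least $(\log D_K)^{1/4-\ep}$ for almost all fields of any fixed degree $n\ge2$ ordered by the height of a defining polynomial, and for almost all $S_n$-fields ordered by discriminant when $n\le 5$. Thus the Mertens conjecture, with any fixed constant, is false for almost all of these fields. The same is true of the M\"obius function twisted by almost every quadratic character. Both results are unconditional.
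\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$ and absolute discriminant $D_K$, let $\zeta_K(s)$ be its Dedekind zeta-function, and let
\[
M_K(x)=\sum_{N\mathfrak a\le x}\mu_K(\mathfrak a),
\]
where $\mu_K$ is the M\"obius function on the ideals of $K$. Mertens conjectured that $|M_\Q(x)|\le\sqrt x$. Ingham \cite{In} showed that $M_\Q(x)/\sqrt x$ is unbounded if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\Q$, and his argument leads to the following expectation (see \cite{HKMS,OR}).\\

\noindent{\bf Conjecture.} {\it For every number field $K$,}
\begin{equation}\label{conj}
\limsup_{x\to\infty}\frac{|M_K(x)|}{\sqrt x}=\infty .
\end{equation}

\medskip

\noindent For $K=\Q$, Odlyzko and te Riele \cite{OR} proved that the left-hand side of \eqref{conj} exceeds $1$, and Hurst \cite{Hur} has raised this to $1.837$. The problem for general $K$ was studied by Hu, Kaneko, Martin, and Schildkraut \cite{HKMS}. They note that \eqref{conj} holds if $\zeta_K(s)$ has a non-trivial zero which is multiple or off the critical line, and hence that it holds when $K/\Q$ is Galois and non-abelian. Without any such assumption, they prove that the left-hand side of \eqref{conj} exceeds $1$ for all but finitely many fields of each degree. Analogous questions for curves over large finite fields were considered by Cha \cite{Cha} and Humphries \cite{Hum}.

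Our purpose is to replace the constant $1$, for almost all fields, by a power of $\log D_K$. Fix $n\ge2$ and let $\mathcal F(X)$ denote either of the following families.
\begin{enumerate}
\item[(A)] The fields $K$ of degree $n$ with $D_K\le X$ whose Galois closure has group $S_n$, taken up to isomorphism. Here we suppose that $n\le5$.
\item[(B)] The fields $K=\Q[x]/(f)$, one for each monic irreducible $f\in\mathbb Z[x]$ of degree $n$ whose coefficients are at most $X$ in absolute value.
\end{enumerate}
A statement holds for {\it almost all} $K\in\mathcal F(X)$ if the proportion of exceptions tends to $0$ as $X\to\infty$. To our knowledge, no lower bound for the left-hand side of \eqref{conj} that tends to infinity with $X$ was known for a positive proportion of either family.\\

\noindent{\bf Theorem 1.} {\it Let $\ep>0$ be fixed. For almost all $K\in\mathcal F(X)$ we have}
\begin{equation}\label{main}
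\limsup_{x\to\infty}\frac{|M_K(x)|}{\sqrt x}\ \ge\ \liminf_{Y\to\infty}\frac1{\log Y}\int_1^Y\frac{|M_K(x)|}{\sqrt x}\,\frac{dx}x\ \ge\ (\log D_K)^{1/4-\ep}.
\end{equation}
{\it Moreover, for almost all $K\in\mathcal F(X)$, either $\zeta_K(s)$ has a zero in $(0,1)$ or, for both choices of sign,}
\begin{equation}\label{signs}
\limsup_{x\to\infty}\ \pm\frac{M_K(x)}{\sqrt x}\ \ge\ (\log D_K)^{1/4-\ep}.
\end{equation}

\medskip

By the work of Conrey and Soundararajan \cite{CS}, the zeta-functions of a positive proportion of quadratic fields have no zero in $(0,1)$. Hence \eqref{signs} holds for a positive proportion of quadratic fields. The theorem also bears on the weak Mertens conjecture $\int_1^Y(M_K(x)/x)^2\,dx\ll_K\log Y$. By \eqref{main} and Cauchy's inequality, its implied constant must be at least $(\log D_K)^{1/2-2\ep}$ for almost all $K$.

The proof makes no use of linear independence. Instead we find a single large residue of $1/(s\zeta_K(s))$ by examining $\zeta_K(s)/\zeta(s)$ near the zeros of $\zeta(s)$, which do not move as $K$ varies. Heuristically, the logarithm of the modulus of this quotient is Gaussian with variance $\frac12\log\log D_K$. Its least modulus at the zeros of height about $(\log D_K)^\theta$ should therefore be about $(\log D_K)^{-\sqrt\theta}$, giving a residue of size $(\log D_K)^{\sqrt\theta-\theta}$. The exponent in Theorem 1 comes from the choice $\theta=\frac14$.

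There are no fixed zeros to exploit in a family of primitive $L$-functions, but a different argument gives a qualitative result. Let $\chi_d$ be the quadratic character attached to a fundamental discriminant $d$.\\

\noindent{\bf Theorem 2.} {\it Let $C>0$ be fixed. For all but $o(X)$ of the fundamental discriminants with $|d|\le X$ we have}
\[
\limsup_{x\to\infty}\frac1{\sqrt x}\,\Big|\sum_{m\le x}\mu(m)\chi_d(m)\Big|>C .
\]

\medskip

These theorems show that no constant can rescue the Mertens conjecture for a positive proportion of any of our families. They fall short of \eqref{conj}, since the lower bound obtained for each individual field is finite, and they say nothing new about $K=\Q$.

\section{Proof of Theorem 1}

Let $F(s)$ be either $\zeta_K(s)$ or $L(s,\chi_d)$, and let $M_F(x)$ be the summatory function of the Dirichlet coefficients of $1/F(s)$. If every non-trivial zero $\rho$ of $F(s)$ is simple and lies on the critical line, put
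\[
R_F=\sup_\rho\frac1{|\rho F'(\rho)|},
\]
and otherwise put $R_F=\infty$. We write $R_K$ for $R_{\zeta_K}$. The following lemma is proved with a kernel of the kind used by Pintz \cite{Pi}.\\

\noindent{\bf Lemma 1.} {\it We have}
\[
\liminf_{Y\to\infty}\frac1{\log Y}\int_1^Y\frac{|M_F(x)|}{\sqrt x}\,\frac{dx}x\ \ge\ \frac{R_F}2 .
\]

\begin{proof}
In this proof the implied constants may depend on $F$ and $\rho$. Set $\Phi(u)=e^{-u/2}M_F(e^u)$, so that $\int_0^\infty\Phi(u)e^{-(s-1/2)u}\,du=1/(sF(s))$ for $\Re s>1$. Let $\rho=\beta+i\gamma$ be a non-trivial zero of multiplicity $r$ with $\beta\ge\frac12$, and define
\[
H(s)=\frac{s(s-1)F(s)}{(s-\rho)^r(s+1)^N},\qquad k(u)=\frac1{2\pi i}\int_{(2)}H(s)e^{(s-1/2)u}\,ds .
\]
Here $N$ is an integer so large that $H(s)\ll(1+|s|)^{-2}$ in the half-plane $\Re s\ge0$, where $H$ is holomorphic. Moving the contour shows that $k(u)=0$ for $u\le0$ and $k(u)\ll e^{-u/2}$ for $u>0$. By inversion, $\int_0^\infty k(u)e^{-(s-1/2)u}\,du=H(s)$ for $\Re s>0$. Hence, for $u>0$,
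\[
g(u):=\int_0^u\Phi(v)k(u-v)\,dv=\frac1{2\pi i}\int_{(2)}\frac{(s-1)e^{(s-1/2)u}}{(s-\rho)^r(s+1)^N}\,ds=q(u)e^{(\rho-1/2)u}+O(e^{-u/2}),
\]
where $q$ is a polynomial of degree exactly $r-1$. Since $\int_0^U|g|\ll\int_0^U|\Phi|$, we see that $U^{-1}\int_0^U|\Phi|\to\infty$ if $\beta>\frac12$ or $r\ge2$. By the functional equation, this settles the case in which some non-trivial zero is multiple or off the line.

Now let $\beta=\frac12$ and $r=1$. Then $H(\rho)\ne0$ and $q=H(\rho)/(\rho F'(\rho))$, and
\begin{align*}
\frac{qU}2+O(1)&=\int_0^U\Big(1-\frac uU\Big)g(u)e^{-i\gamma u}\,du\\
&=\int_0^U\Phi(v)e^{-i\gamma v}\int_0^\infty\max\Big(0,1-\frac{v+w}U\Big)k(w)e^{-i\gamma w}\,dw\,dv .
\end{align*}
The inner integral equals $(1-v/U)H(\rho)+O(1/U)$. Therefore $\liminf U^{-1}\int_0^U|\Phi|$ is at least $1/(2|\rho F'(\rho)|)$, and we take the supremum over $\rho$.
\end{proof}

For \eqref{signs} we use a standard consequence of Landau's theorem, proved in \cite[\S2.3]{HKMS}. If $\zeta_K(s)$ has no zero in $(0,1)$, then for both signs
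\begin{equation}\label{landau}
\limsup_{x\to\infty}\ \pm\frac{M_K(x)}{\sqrt x}\ \ge\ R_K .
\end{equation}

It remains to bound $R_K$ from below. From now on $X$ is large, implied constants may depend on $n$, and
\begin{equation}\label{param}
\ell=\log\log X,\qquad T=e^{\ell/4},\qquad \xi=X^{\sqrt{\log\ell}/\ell},\qquad\delta=\frac1{\log\xi}.
\end{equation}
Suppose that $R_K<\infty$. For $t\in[T,2T]$ put $s_0=\frac12+\delta+it$ and
\[
W(s)=\delta\,\Big(\frac s{s_0}\Big)^n\,\frac{1-\xi^{s_0-s}}{(s-s_0)^2}\,e^{(s-s_0)^2},
\]
and consider the following sums over the non-trivial zeros of $\zeta_K(s)$:
\[
S_1=\sum_\rho\frac{W(\rho)}{\zeta_K'(\rho)}\qquad\text{and}\qquad S_2=\sum_\rho\frac{\delta}{|s_0-\rho|^2}.
\]
Since $|\xi^{s_0-\rho}|=e$ and $|\rho/s_0|\le1+|\rho-s_0|$, we have $\rho W(\rho)\ll T\delta|s_0-\rho|^{-2}$. Thus $S_1$ converges absolutely and
\begin{equation}\label{holder}
|S_1|\ll TR_KS_2 .
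\end{equation}
Sums like $S_1$ go back to Ingham \cite{In}. Milinovich and Ng \cite{MN} compare such a sum with a positive sum over zeros in order to bound $\sum|\zeta'(\rho)|^{-2}$ from below.

Write $-\zeta_K'(s)/\zeta_K(s)=\sum\Lambda_K(m)m^{-s}$, so that $0\le\Lambda_K(m)\le n\Lambda(m)$, and define
\[
P_K(t)=\Re\sum_{2\le m\le\xi}\frac{\Lambda_K(m)-\Lambda(m)}{m^{1/2+\delta+it}\log m}\,\frac{\log(\xi/m)}{\log\xi}.
\]
We need two propositions. In both, the Riemann Hypothesis refers to $\zeta(s)$ alone.\\

\noindent{\bf Proposition 1.} {\it Assume the Riemann Hypothesis and fix $\eta>0$. Let $K$ be a field of degree $n$ with $R_K<\infty$ and $X^\eta\le D_K\le X^{1/\eta}$, and let $t\in[T,2T]$ satisfy $\zeta(\frac12+it)=0$. Then, uniformly in $K$ and $t$,}
\begin{equation}\label{s1}
S_1=-\frac1{\zeta_K(s_0)}+O(1)
\end{equation}
{\it and}
\begin{equation}\label{s2}
\log|\zeta_K(s_0)|+\tfrac12\delta S_2\le\log\delta+P_K(t)+o(\ell).
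\end{equation}

\medskip

\noindent{\bf Proposition 2.} {\it Fix $0<\ep<\frac1{40}$. There is an $\eta=\eta(n)>0$ such that the following statements hold for almost all $K\in\mathcal F(X)$.
\begin{enumerate}
\item[(i)] We have $X^\eta\le D_K\le X^{1/\eta}$.
\item[(ii)] If the Riemann Hypothesis is false, then $R_K=\infty$.
\item[(iii)] If the Riemann Hypothesis is true, then there is a $t\in[T,2T]$ with $\zeta(\frac12+it)=0$ and $P_K(t)\le-(\frac12-5\ep)\ell$.
\end{enumerate}}

\begin{proof}[Proof of Theorem 1]
Let $0<\ep<\frac1{40}$ and let $K$ satisfy the conclusions of Proposition 2. We claim that
\begin{equation}\label{RK}
R_K\ge2(\log D_K)^{1/4-8\ep}.
\end{equation}
We may suppose that $R_K<\infty$. Then the Riemann Hypothesis holds by (ii), and we take $t$ as in (iii). By \eqref{holder}, \eqref{s1}, and \eqref{s2},
\[
1\ll|\zeta_K(s_0)|\,(1+TR_KS_2)\le e^{P_K(t)+o(\ell)}\big(\delta+TR_K\,\delta S_2\,e^{-\delta S_2/2}\big).
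\]
As $\delta\le1$ and $ve^{-v/2}\le1$ for $v\ge0$, this gives $1+TR_K\ge e^{(1/2-6\ep)\ell}$. Hence $R_K\ge(\log X)^{1/4-7\ep}$, and \eqref{RK} follows from (i). Since $\ep$ is arbitrary, the theorem follows from \eqref{RK}, Lemma 1, and \eqref{landau}.
\end{proof}

The estimates \eqref{s1} and \eqref{s2} are established in sections 3 and 4, Proposition 2 in section 5, and Theorem 2 in section 6. We never assume that $\zeta_K(s)/\zeta(s)$ is entire, which is not known in general when $n\ge5$.

\section{The estimation of $S_1$}

We integrate $W(s)/\zeta_K(s)$ around the rectangle with vertices $2\pm iU$ and $-\frac12\pm iU$. The only pole of $W(s)$ is a simple one at $s_0$, with residue $1$. The factor $s^n$ cancels the trivial zero of $\zeta_K(s)$ at $s=0$, whose order is less than $n$. So the poles inside the rectangle are at $s_0$ and at the non-trivial zeros.

For fixed $K$ there are arbitrarily large $U$ at distance $\gg_K1/\log U$ from every ordinate. For such $U$ the partial fraction expansion gives $\zeta_K'/\zeta_K\ll_K\log^2U$ on the horizontal sides, and hence $|1/\zeta_K|\le\exp(O_K(\log^2U))$ there. The Gaussian factor in $W$ therefore makes the horizontal integrals tend to $0$, and we obtain
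\[
S_1+\frac1{\zeta_K(s_0)}=\frac1{2\pi i}\Big(\int_{(2)}-\int_{(-1/2)}\Big)\frac{W(s)}{\zeta_K(s)}\,ds .
\]
Put $u=\Im s-t$. On the line $\Re s=2$ we have $1/\zeta_K(s)\ll1$ and $W(s)\ll(1+|u|)^ne^{-u^2}$. On the line $\Re s=-\frac12$ the functional equation and Stirling's formula give $1/\zeta_K(s)\ll D_K^{-1}$, while $W(s)\ll\xi(1+|u|)^ne^{-u^2}$. Since $\xi\le X^\eta\le D_K$ for large $X$, both integrals are $O(1)$. This proves \eqref{s1}.

\section{The estimation of $S_2$}

We follow Soundararajan's proof \cite{So} of his upper bound for $\log|\zeta(\frac12+it)|$, but we retain the sum over zeros instead of discarding it by positivity. Let $L(s)=\zeta_K(s)/\zeta(s)$ and let $r(\omega)$ be its order at $\omega$. Under the hypotheses of Proposition 1, the zeros and poles of $L(s)$ lie on the critical line or at the non-positive integers, and at the latter $|r(\omega)|\le n$.

Let $s=\sigma+it$ with $\sigma\ge\frac12+\delta$. Evaluating $\frac1{2\pi i}\int_{(2)}-\frac{L'}L(s+w)\,\xi^ww^{-2}\,dw$ first term by term and then by residues, we find that
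\[
\sum_{m\le\xi}\frac{\Lambda_K(m)-\Lambda(m)}{m^s}\,\frac{\log(\xi/m)}{\log\xi}=-\frac{L'}L(s)-\delta\Big(\frac{L'}L\Big)'(s)-\delta\sum_\omega r(\omega)\frac{\xi^{\omega-s}}{(\omega-s)^2}.
\]
Integrating over $\sigma\ge\frac12+\delta$ and taking real parts gives
\begin{equation}\label{logL}
\log|L(s_0)|=P_K(t)-\delta\,\Re\frac{L'}L(s_0)+\delta\,\Re\sum_\omega r(\omega)\int_{1/2+\delta}^\infty\frac{\xi^{\omega-s}}{(\omega-s)^2}\,d\sigma .
\end{equation}
Let $S_2^*$ be the sum $S_2$ formed with the zeros of $\zeta(s)$, counted with multiplicity. If $\Re\omega=\frac12$, the integral in \eqref{logL} has modulus at most $e^{-1}\delta|\omega-s_0|^{-2}$. The last term of \eqref{logL} is thus at most $e^{-1}\delta(S_2+S_2^*)+O(1)$. The Hadamard products of $\zeta_K(s)$ and $\zeta(s)$, together with Stirling's formula, show that
\[
\Re\frac{L'}L(s_0)=S_2-S_2^*-\tfrac12\log D_K+O(\log T).
\]
Since $\delta\log(D_KT)\ll_\eta\delta\log X=\ell/\sqrt{\log\ell}$, we conclude that
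\begin{equation}\label{logL2}
\log|L(s_0)|+(1-e^{-1})\,\delta S_2\le P_K(t)+2\delta S_2^*+o(\ell).
\end{equation}

On the Riemann Hypothesis, Littlewood's bound for the argument of $\zeta(s)$ \cite[Theorem 14.13]{Ti} shows that $O(\log T/\log\log T)$ ordinates of $\zeta(s)$ lie within $1/\log T$ of $t$. Each of these contributes at most $1$ to $\delta S_2^*$, and the others contribute $O(\delta^2\log^3T)$ in total. Hence $\delta S_2^*=o(\ell)$.

Finally, the Riemann Hypothesis implies the Lindel\"of Hypothesis, so that $|\zeta'(\sigma+it)|\le T^{o(1)}$ for $\sigma\ge\frac12$. As $\zeta(\frac12+it)=0$, it follows that $\log|\zeta(s_0)|\le\log\delta+o(\ell)$. Adding this to \eqref{logL2}, and noting that $1-e^{-1}>\frac12$, we obtain \eqref{s2}.

\section{The estimation of $P_K(t)$}

We give $\mathcal F(X)$ the uniform probability measure, and we let $a_K(p)$ be the number of prime ideals of $K$ of norm $p$. All that we use about the two families is contained in the next lemma, whose first part is Proposition 2(i).\\

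\noindent{\bf Lemma 2.} {\it There are $\eta>0$, real functions $b_p$ on $\mathcal F(X)$, and independent real random variables $\mathbf b_p$, with $|b_p|,|\mathbf b_p|\le n$, $\E\,\mathbf b_p=0$, and $\E\,\mathbf b_p^2=1+O(1/p)$, such that
\begin{enumerate}
\item[(a)] $X^\eta\le D_K\le X^{1/\eta}$ for almost all $K\in\mathcal F(X)$;
\item[(b)] the quantity $\Delta_K=\sum_{p\le X^\eta}|a_K(p)-1-b_p|\,p^{-1/2}$ has mean $O(1)$;
\item[(c)] $\E\,b_{p_1}\cdots b_{p_k}=\E\,\mathbf b_{p_1}\cdots\mathbf b_{p_k}+O(X^{-3\eta})$, uniformly for all $k$ and all primes $p_1,\dots,p_k$, distinct or not, with $p_1\cdots p_k\le X^\eta$.
\end{enumerate}}

\begin{proof}
In case (A) let $\nu_p=a_K(p)$. In case (B) let $\nu_p$ be the number of distinct roots of $f$ modulo $p$. There are constants $A,c>0$ and independent random variables $\boldsymbol\nu_p\in\{0,\dots,n\}$ such that, uniformly for square-free $m$ and integers $j_p$,
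\begin{equation}\label{local}
\mathbb P\big(\nu_p=j_p\text{ for all }p\mid m\big)=\prod_{p\mid m}\mathbb P(\boldsymbol\nu_p=j_p)+O(m^AX^{-c}).
\end{equation}

In case (A) this follows from the count of fields with prescribed splitting types. That count is classical for $n=2$, is due to Taniguchi and Thorne \cite{TT} for $n=3$, and is given by Cho and Kim \cite{CK} for $n=4,5$, building on Bhargava's work; see also \cite{SST}. These results also show that $|\mathcal F(X)|\asymp X$, and that the law of $\boldsymbol\nu_p$ is within $O(1/p)$ of the law of the number of fixed points of a random element of $S_n$. The latter has mean $1$ and variance $1$.

In case (B), let $\boldsymbol\nu_p$ count the roots of a random monic polynomial of degree $n$ over $\mathbb F_p$. The values of this polynomial at two distinct points are uniform and independent, so $\boldsymbol\nu_p$ has mean $1$ and variance $1-1/p$. We obtain \eqref{local} by sorting the coefficients of $f$ into residue classes modulo $m$, since only $O(X^{n-1}\log X)$ of the polynomials in our box are reducible.

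Put $b_p=\nu_p-\E\,\boldsymbol\nu_p$ and $\mathbf b_p=\boldsymbol\nu_p-\E\,\boldsymbol\nu_p$. By \eqref{local}, the error in (c) is $O(n^k(n+1)^kX^{A\eta-c})$. As $2^k\le X^\eta$, this is $O(X^{-3\eta})$ when $\eta$ is small. Next, $\E\,\boldsymbol\nu_p=1+O(1/p)$. In case (B) we have $\nu_p=a_K(p)$ unless $p$ divides the discriminant of $f$, an event of probability $O(1/p)$ for $p\le X$. This proves (b).

Statement (a) is clear in case (A). In case (B) we have $D_K\le|\operatorname{disc}f|\ll X^{2n-2}$. For the lower bound, fix $K$ and let $\alpha\in K$ be a root of one of our polynomials. For each embedding $\iota:K\to\mathbb C$, let $N_\iota$ be the least power of $2$ with $N_\iota\ge\max(1,|\iota\alpha|)$. Landau's inequality for the Mahler measure gives $\prod N_\iota\ll X$, so there are $O(\log^nX)$ possibilities for $(N_\iota)$. For each of them, the region $|\iota\alpha|\le N_\iota$ in $K\otimes\mathbb R$ is covered by $O(X)$ sets of diameter less than $1$ in every embedding. Such a set contains at most one algebraic integer, because a non-zero algebraic integer has norm at least $1$ in absolute value. Hence each field arises from $O(X\log^nX)$ polynomials. By Schmidt \cite{Sc}, there are $O(X^{\eta(n+2)/4})$ fields of degree $n$ with $D_K\le X^\eta$. For small $\eta$ these account for $o(X^n)$ polynomials.
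\end{proof}

Let $B=\sum_{p\le v}\alpha_pb_p\,p^{-1/2}$ with $-1\le\alpha_p\le1$, and let $\mathbf B$ be the same sum with $\mathbf b_p$ in place of $b_p$. Expanding $B^j$ and using Lemma 2(c), we have
\begin{equation}\label{mom}
\E\,B^j=\E\,\mathbf B^j+O(X^{-2\eta})\qquad\text{whenever }v^j\le X^\eta .
\end{equation}
Also, by Hoeffding's inequality,
\begin{equation}\label{hoef}
\E\,\mathbf B^{2k}\le\Big(4n^2k\sum_{p\le v}\frac{\alpha_p^2}p\Big)^k\qquad(k\ge1).
\end{equation}
By Lemma 2 and Markov's inequality, we may confine attention to fields with $D_K\le X^{1/\eta}$ and $\Delta_K\le\sqrt\ell$.

\begin{proof}[Proof of Proposition 2(ii)]
Suppose that $\zeta(s)$ has a zero with real part $\beta>\frac12$, and let $Y=X^{\eta/2}$. A theorem of Tur\'an \cite{Tu} gives $\max_{v\le Y}|\psi(v)-v|\ge Y^{\beta-o(1)}$ as $Y\to\infty$. Choose $v\le Y$, independent of $K$, with $|\psi(v)-v|\ge Y^{\beta-o(1)}$. Writing $\psi_K(v)=\sum_{m\le v}\Lambda_K(m)$, we have
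\[
\psi_K(v)-\psi(v)=\sum_{p\le v}b_p\log p+O\big((1+\Delta_K)\sqrt Y\log Y\big).
\]
By \eqref{mom} and \eqref{hoef} with $\alpha_p=\sqrt p\log p/(\sqrt Y\log Y)$, the sum on the right has mean square $O(Y\log^2Y)$. Therefore $|\psi_K(v)-v|\ge Y^{\beta-o(1)}$ for almost all $K$. But if all the non-trivial zeros of $\zeta_K(s)$ lie on the critical line, then $\psi_K(v)-v\ll\sqrt Y\log Y\log(D_KY)$ by \cite[Theorem 5.15]{IK}. So $R_K=\infty$ for almost all $K$.
\end{proof}

\begin{proof}[Proof of Proposition 2(iii)]
By the Riemann Hypothesis and the Riemann--von Mangoldt formula, there is a set $\Gamma\subset[T,2T]$ of zeros of $\zeta(\frac12+it)$, spaced at least $1$ apart, with $|\Gamma|\asymp T$. We apply the second moment method on $\Gamma$, as is customary in the study of extreme values of the zeta-function (compare \cite{AOR}). Put
\[
z=\exp(\ell^3),\qquad y=X^{1/\ell^5},\qquad w_p=p^{-\delta}\,\frac{\log(\xi/p)}{\log\xi}.
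\]
Separating the primes, their squares, and the higher powers, we have
\begin{equation}\label{split}
P_K(t)=B_1(t)+B_2(t)+Q(t)+O(1+\Delta_K).
\end{equation}
Here
\[
B_1(t)=\sum_{z<p\le y}\frac{w_pb_p\cos(t\log p)}{\sqrt p},\qquad Q(t)=\Re\sum_{p\le\sqrt\xi}\frac{q_p}{p^{1+2it}},
\]
and $B_2(t)$ is defined like $B_1(t)$ using the remaining primes $p\le\xi$. The numbers $q_p$ depend on $K$ but not on $t$, and $|q_p|\le n$. The prime number theorem with its classical error term gives
\begin{equation}\label{pnt}
\sum_{z<p\le v}\frac1{p^{1+iu}}=\int_{\log z}^{\log v}\frac{e^{-iuw}}w\,dw+O\big(Te^{-c\ell^{3/2}}\big)\ll\ell^{-3}
\end{equation}
for some $c>0$, uniformly for $v\ge z$ and $1\le|u|\le4T$.

We first dispose of $Q(t)$ by the Hal\'asz--Montgomery argument. Fix $K$ and suppose that $|Q(t)|>\ep\ell$ at $J$ points $t_1,\dots,t_J$ of $\Gamma$. For suitable signs, Cauchy's inequality gives
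\[
(J\ep\ell)^2\le\Big(\sum_{p\le\sqrt\xi}\frac{n^2}p\Big)\sum_{p\le\sqrt\xi}\frac1p\Big|\sum_{j\le J}\pm p^{-2it_j}\Big|^2\ll\ell\,(J\ell+J^2\log\ell),
\]
where we have used \eqref{pnt} and $\sum_{p\le z}1/p\ll\log\ell$. Hence, for large $X$ and every $K$,
\begin{equation}\label{Q}
\#\{t\in\Gamma:|Q(t)|>\ep\ell\}\ll\ep^{-2}.
\end{equation}

The reciprocals of the primes in $B_2(t)$ have sum $O(\log\ell)$. Take $k=\lfloor\eta\ell/(2\sqrt{\log\ell})\rfloor$, so that $\xi^{2k}\le X^\eta$. By \eqref{mom}, \eqref{hoef}, and Markov's inequality, the probability that $|B_2(t)|>\ep\ell$ is $O(\ell^{-k/2}+X^{-2\eta})$. This is $o(1/T)$, because $k\log\ell/\ell\to\infty$. So for almost all $K$,
\begin{equation}\label{B2}
\max_{t\in\Gamma}|B_2(t)|\le\ep\ell .
\end{equation}

We now turn to $B_1(t)$. Let $(G_t)_{t\in\Gamma}$ be a centered Gaussian vector with the same covariances as $(\mathbf B_1(t))_{t\in\Gamma}$. The weights $w_p=1+O(\delta\log p)$ are decreasing, so \eqref{pnt} and partial summation give
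\begin{equation}\label{cov}
\E\,G_tG_{t'}=\lambda\,\mathbf 1_{t=t'}+O(\ell^{-3}),\qquad\text{where}\quad\lambda=\frac12\sum_{z<p\le y}\frac{w_p^2}p=\frac\ell2+O(\log\ell).
\end{equation}
We claim that, for $t,t'\in\Gamma$ and real $u,u'$ with $|u|,|u'|\le\ell$,
\begin{equation}\label{char}
\E\,e^{iuB_1(t)+iu'B_1(t')}=\E\,e^{iuG_t+iu'G_{t'}}+O(e^{-\ell^2}).
\end{equation}
Indeed, $uB_1(t)+u'B_1(t')=2\ell B$ with $B$ as in \eqref{mom} and $v=y$. Now take $k=\lfloor\ell^4\rfloor$, so that $y^{2k}\le X^\eta$, and use the inequality $|e^{iw}-\sum_{j<2k}(iw)^j/j!|\le w^{2k}/(2k)!$ for real $w$. From \eqref{mom} and \eqref{hoef} we get, for some $C_1=C_1(n)$,
\[
\E\,e^{2i\ell B}-\E\,e^{2i\ell\mathbf B}\ll e^{2\ell}X^{-2\eta}+(C_1\ell^3/k)^k\ll e^{-\ell^2}.
\]
Moreover, $\E\,e^{2i\ell\mathbf B}=\prod_{z<p\le y}\E\,e^{i\theta_p\mathbf b_p}$ with $|\theta_p|\le2\ell/\sqrt p$. Each factor differs by $O(|\theta_p|^3)$ from $\exp(-\frac12\theta_p^2\,\E\,\mathbf b_p^2)$, and both numbers have modulus at most $1$. The two products therefore differ by $O(\ell^3z^{-1/2})$, which proves \eqref{char}.

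Let $V=(\frac12-\ep)\ell$ and
\[
h(w)=e^{-(w+V)^2}=\frac1{2\sqrt\pi}\int_{-\infty}^\infty e^{-u^2/4+iu(w+V)}\,du .
\]
By \eqref{char}, the means of $h(B_1(t))$ and of $h(B_1(t))h(B_1(t'))$ are within $O(e^{-\ell^2/4})$ of their Gaussian counterparts. For a centered Gaussian vector $G$ with covariance matrix $\Sigma$, and a fixed vector $\mathbf v$, we have
\[
\E\,e^{-|G+\mathbf v|^2}=\det(I+2\Sigma)^{-1/2}\exp\big(-\mathbf v^{\mathsf T}(I+2\Sigma)^{-1}\mathbf v\big).
\]
We use this in dimensions $1$ and $2$, where \eqref{cov} gives $(I+2\Sigma)^{-1}=(1+2\lambda)^{-1}I+O(\ell^{-5})$. It follows that, uniformly for distinct $t,t'\in\Gamma$,
\[
\E\,h(B_1(t))=(1+o(1))\kappa\qquad\text{and}\qquad\E\,h(B_1(t))h(B_1(t'))=(1+o(1))\kappa^2,
\]
where
\[
\kappa=\frac1{\sqrt{1+2\lambda}}\exp\Big(-\frac{V^2}{1+2\lambda}\Big)=\exp\Big(-\big(\tfrac14-\ep+\ep^2\big)\ell+O(\log\ell)\Big).
\]
In particular $\kappa|\Gamma|\ge e^{\ep\ell/2}$ for large $X$.

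Set $Z=\sum_{t\in\Gamma}h(B_1(t))$. Since $0\le h\le1$, we have $\E\,Z\sim\kappa|\Gamma|$ and $\E\,Z^2\le\E\,Z+(1+o(1))\kappa^2|\Gamma|^2$. By Chebyshev's inequality, $Z\ge\frac12e^{\ep\ell/2}$ for almost all $K$. The points with $B_1(t)>-V+\ep\ell$ contribute at most $|\Gamma|e^{-\ep^2\ell^2}=o(1)$ to $Z$. So for almost all $K$ there are at least $\frac13e^{\ep\ell/2}$ points $t\in\Gamma$ with $B_1(t)\le-(\frac12-2\ep)\ell$. By \eqref{Q}, one of them has $|Q(t)|\le\ep\ell$. At this point \eqref{split} and \eqref{B2} give $P_K(t)\le-(\frac12-5\ep)\ell$.
\end{proof}

\section{Proof of Theorem 2}

Following Jurkat \cite{Ju}, we use almost periodicity to pass from large values of $x$ to bounded ones. For bounded $x$ the character behaves like a random multiplicative function, and we can appeal to a theorem of Harper \cite{Ha}. Let $\mathbf f$ be the multiplicative function supported on the square-free integers whose values at the primes are independent uniform signs. Harper proved that, almost surely, $|\sum_{m\le x}\mathbf f(m)|\ge\sqrt x(\log\log x)^{1/4-o(1)}$ for arbitrarily large $x$. We need only that these sums are almost surely not $O(\sqrt x)$.

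Let $F(s)=L(s,\chi_d)$ and $\Phi(u)=e^{-u/2}M_F(e^u)$, and suppose that
\begin{equation}\label{bad}
\limsup_{u\to\infty}|\Phi(u)|\le C .
\end{equation}
By Lemma 1, $R_F\le2C$. In particular, the non-trivial zeros $\rho=\frac12+i\gamma$ of $F(s)$ are simple and lie on the critical line. It follows from \cite[Theorem 5.19]{IK} that $1/F(\frac34+it)\ll(|d|(1+|t|))^{1/20}$, and so $1/F(\frac14+it)\ll|d|^{-1/5}$ by the functional equation.

Let $\Phi_\tau$ be the convolution of $\Phi$ with the centered Gaussian density of variance $\tau^2$. Then
\[
\Phi_\tau(u)=\frac1{2\pi i}\int_{(2)}\frac{\exp\big((s-\frac12)u+\frac12\tau^2(s-\frac12)^2\big)}{sF(s)}\,ds .
\]
We move the contour to $\Re s=\frac14$, treating the horizontal segments as in section 3, and find that
\[
\Phi_\tau(u)=\sum_\rho\frac{e^{-\tau^2\gamma^2/2}}{\rho F'(\rho)}\,e^{i\gamma u}+O_\tau\big(|d|^{-1/5}e^{-u/4}\big).
\]
The series converges absolutely, so it is uniformly almost periodic. The supremum of its modulus therefore equals the upper limit of its modulus as $u\to\infty$, and this is at most $C$ by \eqref{bad}. Hence
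\begin{equation}\label{transfer}
|\Phi_\tau(u)|\le C+O_\tau(|d|^{-1/5})\qquad\text{for all }u\ge0 .
\end{equation}

Fix a positive integer $N$. The function $M_F(x)$ is constant between consecutive integers, and $|M_F(x)|\le x$. So there is a $\tau=\tau(N)>0$, independent of $d$, such that $|\Phi_\tau(u)-\Phi(u)|\le\frac12$ at each of the points $u=\log(j+\frac12)$ with $1\le j\le N$. By \eqref{transfer}, every $d$ that satisfies \eqref{bad} and is large in terms of $N$ has
\begin{equation}\label{finite}
\Big|\sum_{m\le j}\mu(m)\chi_d(m)\Big|\le(C+1)\sqrt{j+\tfrac12}\qquad(1\le j\le N).
\end{equation}

As $d$ ranges over the fundamental discriminants with $|d|\le X$ and $X\to\infty$, the vector $(\chi_d(p))_{p\le N}$ converges in law to $(-\mathbf e_p\mathbf f(p))_{p\le N}$. Here the $\mathbf e_p\in\{0,1\}$ are independent of each other and of $\mathbf f$, and $\mathbb P(\mathbf e_p=0)=1/(p+1)$. For $i=0,1$, let $\mathbf f_i$ be the restriction of $\mathbf f$ to the integers all of whose prime factors have $\mathbf e_p=i$. The upper relative density of the $d$ satisfying \eqref{bad} is thus at most the probability that \eqref{finite} holds with $\mathbf f_1$ in place of $\mu\chi_d$. Letting $N\to\infty$, we see that this density is at most the probability that $\sum_{m\le x}\mathbf f_1(m)=O(\sqrt x)$.

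The sum $\sum_{\mathbf e_p=0}p^{-1/2}$ has finite mean, so $\sum_m|\mathbf f_0(m)|m^{-1/2}<\infty$ almost surely. Since $\mathbf f$ is the Dirichlet convolution of $\mathbf f_0$ and $\mathbf f_1$, the bound $\sum_{m\le x}\mathbf f_1(m)=O(\sqrt x)$ almost surely implies the same bound for $\mathbf f$. By Harper's theorem this has probability $0$, and Theorem 2 follows.

\end{document}
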